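# The exact range of homotopy invariance for quasi-coherent sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollander proved that a flat-local weak equivalence of presheaves of groupoids induces an equivalence on quasi-coherent sheaves. For presheaves with affine diagonal we replace this sufficient condition by a necessary and sufficient one. The main step is a classification of all families of algebras over a Noetherian ring along which modules descend. The resulting topology is strictly finer than the pure topology and, contrary to a published statement, strictly coarser than the canonical topology. Over any ring, modules descend along a family of at most $\aleph_1$ algebras if and only if some finite subfamily is pure. This fails for families of size $\aleph_2$.

## 1. Introduction

### 1.1 Conventions

Rings are commutative. A *prestack* is a presheaf of groupoids on affine schemes. To form this site we fix a universe; Theorems B and D do not depend on that convention. Fibre products are homotopy fibre products, and
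$$\operatorname{QCoh}(X)=\operatorname*{holim}_{\operatorname{Spec}A\to X}\operatorname{Mod}_A .$$
A *monomorphism* is an objectwise fully faithful map. A prestack $X$ has *affine diagonal* if every map $\operatorname{Spec}A\to X$ is affine. Any Hopf algebroid, flat or not, represents a prestack with affine diagonal, whose quasi-coherent sheaves are its comodules [Hov, Theorem A].

Let $\tau$ be a topology. A map $f:X\to Y$ is *$\tau$-surjective* if every point of $Y$ lifts to $X$, $\tau$-locally and up to isomorphism. It is a *$\tau$-equivalence* if $f$, $\Delta_f$ and $\Delta_{\Delta_f}$ are $\tau$-surjective. This says that $f$ is locally essentially surjective, full and faithful, so these are Hollander's local weak equivalences.

A ring map $R\to A$ is *pure* if $M\to M\otimes_RA$ is injective for all $R$-modules $M$. A finite family $(A_i)$ of $R$-algebras is pure if $R\to\prod A_i$ is. Such families generate the *pure topology*.

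An arbitrary family is *effective* if the functor from $\operatorname{Mod}_R$ to descent data is an equivalence. Effective families are the covers of a topology [Gi, II.1.1.3], which we denote by eff. Writing can for the canonical topology, we have
$$\mathrm{fpqc}\subseteq\mathrm{pure}\subseteq\mathrm{eff}\subseteq\mathrm{can}.$$

### 1.2 Previous results

* Hollander [Hol], extending Hovey [Hov], proved homotopy invariance and descent for sheaves, and for locally presentable modules, on any site. On the flat site this says that an fpqc-equivalence induces an equivalence on $\operatorname{QCoh}$. It also gives $\operatorname{QCoh}(Y)\simeq\operatorname{holim}\operatorname{QCoh}(U_i)$ whenever $\operatorname{hocolim}U_i\to Y$ is an fpqc-equivalence.

* A finite family is effective if and only if it is pure (Olivier [Ol], Joyal–Tierney [JT], Mesablishvili [Me]). So "fpqc" can be replaced by "pure" in Hollander's theorem. See [AF, Ke] for recent accounts of related topologies.

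* Converses are known under flatness hypotheses. Hovey and Strickland [HS, Theorem 6.2] characterized the maps of flat Hopf algebroids that induce equivalences of comodule categories. El Kaoutit and Kowalzig [EK, Theorem A] treated symmetric monoidal equivalences in the flat case. Stefanich [Ste] proved full Tannaka duality for the corresponding stacks.

* For infinite families, the Stacks Project [St] gives a canonical cover of $\operatorname{Spec}\mathbb Z$ with no finite subcover. André and Fiorot state that $\mathrm{eff}=\mathrm{can}$ [AF, Theorem 3.2], and give the proof for covers consisting of one map. Theorem D below shows that the statement fails for infinite families.

### 1.3 New results

The *pure locus* of an $R$-algebra $A$ is
$$P(A)=\{\mathfrak p\in\operatorname{Spec}R:\ R_{\mathfrak p}\to A\otimes_RR_{\mathfrak p}\text{ is pure}\}.$$
It is stable under generization. If $A$ is flat, it is the image of $\operatorname{Spec}A$.

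**Definition.** Let $(T_i)_{i\in I}$ be a family of subsets of a set $\Omega$. "Almost all" means all but finitely many.

* The family is *tall* if, for every sequence $(x_n)$ in $\Omega$, some $T_i$ contains $x_n$ for infinitely many $n$.
* Functions $f_i:T_i\to\Lambda$ are *coherent* if $f_i$ and $f_j$ agree at almost all points of $T_i\cap T_j$, for all $i,j$. A *trivialization* is a function $g:\Omega\to\Lambda$ that agrees with each $f_i$ at almost all points of $T_i$.
* The family is a *gluing cover* if it is tall and every coherent family of functions, with values in any set $\Lambda$, has a trivialization.

A *system of charts* for a prestack $Y$ is a jointly pure-surjective family of maps $\operatorname{Spec}R_j\to Y$. The charts need not be flat.

**Theorem A.** *Let $f:X\to Y$ be a map of prestacks.*

1. *If $f$ is an eff-equivalence, then $f^*:\operatorname{QCoh}(Y)\to\operatorname{QCoh}(X)$ is an equivalence. In particular, if $\operatorname{hocolim}U_i\to Y$ is an eff-equivalence, then $\operatorname{QCoh}(Y)\simeq\operatorname{holim}\operatorname{QCoh}(U_i)$.*

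*Now suppose that $X$ and $Y$ have affine diagonal. Let $(\operatorname{Spec}R_j\to Y)$ be a system of charts, and put $X_j=X\times_Y\operatorname{Spec}R_j$.*

2. *If $f^*$ is an equivalence, then $f$ is a monomorphism and an eff-equivalence.*
3. *Suppose the $R_j$ are Noetherian. Then $f^*$ is an equivalence if and only if $f$ is a monomorphism and, for each $j$, the pure loci $P(A)$ of all points $\operatorname{Spec}A\to X_j$ form a gluing cover of $\operatorname{Spec}R_j$.*
4. *Suppose each $X_j$ has a system of at most $\aleph_1$ charts. Then $f^*$ is an equivalence if and only if $f$ is a pure-equivalence.*

Parts (1) and (2) are formal. The substance is in (3) and (4), which rest on the next theorem.

**Theorem B.** *Let $(A_i)_{i\in I}$ be any family of $R$-algebras.*

1. *If it is a canonical cover, then $(P(A_i))$ is tall. If it is effective, then $(P(A_i))$ is a gluing cover of $\operatorname{Spec}R$.*
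2. *If $R$ is Noetherian, both converses hold.*
3. *For any $R$, if $|I|\le\aleph_1$, the family is effective if and only if it has a finite pure subfamily.*

The formal part already removes flatness from the results of [HS] and [EK] on weak equivalences.

**Corollary C.** *A map $(A,\Gamma)\to(B,\Sigma)$ of arbitrary Hopf algebroids induces an equivalence of comodule categories if and only if $B\otimes_A\Gamma\otimes_AB\to\Sigma$ is an isomorphism and $\eta_L\otimes1:A\to\Gamma\otimes_AB$ is pure. Two Hopf algebroids have symmetric monoidally equivalent comodule categories if and only if they admit such maps to a third Hopf algebroid.*

The last theorem shows that Theorem A goes beyond pure descent and that the bound $\aleph_1$ is optimal.

**Theorem D.** *Let $R$ be a Noetherian ring.*

1. *If $R$ is semilocal, every canonical cover of $\operatorname{Spec}R$ has a finite pure subfamily.*
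2. *If $R$ has infinitely many maximal ideals, some canonical cover by flat $R$-algebras is not effective.*
3. *If $R$ has uncountably many maximal ideals, there is an effective family of flat $R$-algebras, no finite subfamily of which is jointly surjective on spectra. If $R$ has at least $\aleph_2$ maximal ideals, there is such a family of size $\aleph_2$.*
4. *Suppose $\operatorname{Max}R$ is countably infinite. Under the continuum hypothesis, every effective family has a finite pure subfamily. Under $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$, some effective family of flat algebras has no finite jointly surjective subfamily.*

*In particular, $\mathrm{pure}\subsetneq\mathrm{eff}\subsetneq\mathrm{can}$ holds in ZFC.*

For example, part (3) gives a map of prestacks $X\to\mathbb A^1_{\mathbb C}$ that induces an equivalence on $\operatorname{QCoh}$ but is not a pure-equivalence. For part (4), consider the family
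$$\mathbb Z\to\mathbb Z[1/p:p\notin T],\qquad T\text{ a set of primes with }\sum_{p\in T}1/p<\infty. \tag{1}$$
We will see that it is a canonical cover, and that whether it is effective is independent of ZFC.

For non-Noetherian rings and families of more than $\aleph_1$ algebras, we obtain only the necessary conditions of Theorem B(1).

## 2. Homotopy invariance and its converse

We use two standard facts.

**(F1)** $\operatorname{QCoh}$ takes homotopy colimits of prestacks to homotopy limits. In particular, for $X\to Y$,
$$\operatorname{QCoh}(X)=\operatorname*{holim}_{\operatorname{Spec}R\to Y}\operatorname{QCoh}(X\times_Y\operatorname{Spec}R).$$
Call a map a *universal equivalence* if all its base changes to affine schemes induce equivalences on $\operatorname{QCoh}$. By the formula, the map itself and all its base changes then induce equivalences.

**(F2)** Affine maps to $Y$ are the maps $\operatorname{Spec}_Y\mathcal A\to Y$, for commutative algebras $\mathcal A$ in $\operatorname{QCoh}(Y)$. The category $\operatorname{QCoh}(\operatorname{Spec}_Y\mathcal A)$ is that of $\mathcal A$-modules, compatibly with base change. This is clear for affine $Y$ and follows in general by taking limits. Consequently, if $f$ induces an equivalence on $\operatorname{QCoh}$, so does its base change along any affine map.

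If a family of $R$-algebras generates the sieve $S\subseteq\operatorname{Spec}R$, its category of descent data is $\operatorname{QCoh}(S)$. By (F2), the family is effective exactly when $S\to\operatorname{Spec}R$ is a universal equivalence.

This recovers Giraud's observation that eff is a topology. Only local character needs checking. Suppose $S$ is effective and $S'$ becomes effective over each member of $S$. Then $S\cap S'\to S$ and $S\cap S'\to S'$ are universal equivalences, so $S'$ is effective.

**Proof of Theorem A(1).** We claim that if $h:U\to V$ is eff-surjective and $\Delta_h$ is a universal equivalence, then $h$ is a universal equivalence.

Let $V'\subseteq V$ be the objectwise essential image of $h$. The base changes of $V'\to V$ to affine schemes are effective sieves, so $V'\to V$ is a universal equivalence. Each base change $U\times_{V'}\operatorname{Spec}R\to\operatorname{Spec}R$ has a section. That section is a base change of $\Delta_h$, so it induces an equivalence. Hence $U\to V'$ is also a universal equivalence, proving the claim.

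The third iterated diagonal of $f$ is an equivalence of prestacks. Apply the claim successively to $\Delta_{\Delta_f}$, $\Delta_f$ and $f$. The statement about homotopy colimits follows from (F1). ∎

**Proof of Theorem A(2).** Each map $\operatorname{Spec}R\to Y$ is affine, and a prestack affine over $X$ again has affine diagonal. By (F2) we may therefore assume $Y=\operatorname{Spec}R$.

Let $u:\operatorname{Spec}A\to X$ be a point. It is affine, so it corresponds to an algebra in $\operatorname{QCoh}(X)$. That algebra is $f^*C$ for some $R$-algebra $C$. Thus $\operatorname{Spec}A\simeq X\times_R\operatorname{Spec}C$ over $X$.

By (F2), the projection $\operatorname{Spec}A\to\operatorname{Spec}C$ induces an equivalence of module categories. Taking endomorphisms of the unit shows that it is an isomorphism. Hence
$$(u,\mathrm{id}):\operatorname{Spec}A\to X\times_R\operatorname{Spec}A$$
is an equivalence. So every nonempty fibre of $X(A)\to Y(A)$ is contractible. Thus $X$ is a sieve on $\operatorname{Spec}R$, and it is effective by hypothesis. ∎

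Some hypothesis on the diagonal is needed. For an elliptic curve $E$ over a field $k$, the map $BE\to\operatorname{Spec}k$ induces an equivalence because $H^0(E,\mathcal O)=k$, but it is not locally faithful.

**Proposition 2.1.** *Let $X,Y$ have affine diagonal, and let $\Phi:\operatorname{QCoh}(X)\to\operatorname{QCoh}(Y)$ be a symmetric monoidal equivalence. Then there are monomorphisms $X\leftarrow Z\to Y$ that are eff-equivalences.*

*Proof.* Let $Z(C)$ be the groupoid of triples $(x,y,\theta)$, where $x\in X(C)$, $y\in Y(C)$, and $\theta:x^*\cong y^*\Phi$ is a symmetric monoidal isomorphism.

Fix a point $\operatorname{Spec}A=\operatorname{Spec}_X\mathcal A\to X$, so that $\operatorname{Mod}_A$ is the category of $\mathcal A$-modules. We use the universal property of module categories (see [Br]). Extensions of a cocontinuous symmetric monoidal functor $F:\operatorname{QCoh}(X)\to\operatorname{Mod}_C$ to such a functor on $\mathcal A$-modules correspond to algebra maps $F\mathcal A\to C$, by the formula $N\mapsto FN\otimes_{F\mathcal A}C$. Also, cocontinuous symmetric monoidal functors $\operatorname{Mod}_A\to\operatorname{Mod}_C$ correspond to ring maps $A\to C$. Taking $F=y^*\Phi$ gives
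$$Z\times_X\operatorname{Spec}A\simeq\operatorname{Spec}_Y(\Phi\mathcal A). \tag{2}$$

Under (2), pullback from $\operatorname{Spec}A$ is the equivalence $N\mapsto\Phi N$ from $\mathcal A$-modules to $\Phi\mathcal A$-modules. The prestack (2) has affine diagonal, since it is affine over $Y$. By Theorem A(2), it is an effective sieve on $\operatorname{Spec}A$. This proves the assertion for $Z\to X$, and the case of $Z\to Y$ is symmetric. ∎

**Proof of Corollary C.** Consider the map of prestacks induced by $(A,\Gamma)\to(B,\Sigma)$. It is a monomorphism exactly when $B\otimes_A\Gamma\otimes_AB\cong\Sigma$. In that case its base change to the chart $\operatorname{Spec}A$ is the sieve generated by $\Gamma\otimes_AB$. By pure descent, this sieve is effective exactly when $A\to\Gamma\otimes_AB$ is pure. Theorem A(1) and (2) now give the first assertion.

For the second, sufficiency is clear. Conversely, apply Proposition 2.1 to the prestacks $X,Y$ represented by $(A,\Gamma)$ and $(B,\Sigma)$. By (2),
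$$W=\operatorname{Spec}A\times_XZ\times_Y\operatorname{Spec}B$$
is affine. The map $W\to Z$ is objectwise essentially surjective. The prestack $Z$ has affine diagonal because $Z\to X$ is a monomorphism. So $W\times_ZW\rightrightarrows W$ is an affine groupoid presenting $Z$. Its projections to the two given groupoids are the required maps. ∎

## 3. Gluing covers

A tall family covers $\Omega$, as one sees from constant sequences. It also has the following property.

**(∗)** A subset of $\Omega$ that meets every member in a finite set is finite.

If coherent functions satisfy $f_i(x)\in\Lambda_x$ for given nonempty sets $\Lambda_x$, any trivialization $g$ can be modified to satisfy $g(x)\in\Lambda_x$: simply replace the values that fail this condition.

**Lemma 3.1.** *Let $(T_i)$ be tall (respectively, a gluing cover) on $\Omega$. Then so are:*

(a) *any family $(T'_j)$ of subsets of $\Omega$ such that each $T_i$ lies in some $T'_j$;*

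(b) *the family $(r^{-1}T_i)$, for any map $r:\Omega'\to\Omega$.*

In particular, both properties depend only on the set of members.

*Proof.* Tallness is clear in both cases.

(a) Let $(f'_j)$ be coherent. Choose $T'_{j(i)}\supseteq T_i$, and let $g$ trivialize the functions $f'_{j(i)}|_{T_i}$. The set $\{x\in T'_j:f'_j(x)\ne g(x)\}$ meets every $T_i$ in a finite set. It is finite by (∗).

(b) Let $(f_i)$ be coherent on the sets $r^{-1}T_i$. For $x\in\Omega$ choose $i(x)$ with $x\in T_{i(x)}$. Let $\Lambda_x$ be the set of functions on $r^{-1}(x)$ that agree with $f_{i(x)}$ at almost all points. The functions
$$F_i(x)=f_i|_{r^{-1}(x)}\in\Lambda_x\qquad(x\in T_i)$$
are coherent. Choose a trivialization $G$ with $G(x)\in\Lambda_x$, and let $g$ equal $G(x)$ on $r^{-1}(x)$. Then $g$ differs from $f_i$ on finitely many fibres, and at finitely many points of each. ∎

**Proposition 3.2.** *A gluing cover with at most $\aleph_1$ members has a finite subcover.*

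*Proof.* We use Todorčević's function $\rho$ [T1, Chapter 3], which exists in ZFC. It assigns a natural number $\rho(\alpha,\beta)$ to each pair $\alpha\le\beta<\omega_1$, with $\rho(\alpha,\alpha)=0$. Each set
$$F(\alpha,n)=\{\xi<\alpha:\rho(\xi,\alpha)\le n\}$$
is finite, and for $\alpha\le\beta\le\gamma$,
$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}. \tag{3}$$

Suppose $(T_\gamma)_{\gamma<\omega_1}$ is a gluing cover with no finite subcover; repetitions are allowed. For each finite $F\subset\omega_1$ choose $x_F\notin\bigcup_{\gamma\in F}T_\gamma$. By Lemma 3.1(b), the sets
$$U_\gamma=\{(\alpha,n):x_{F(\alpha,n)}\in T_\gamma\}$$
form a gluing cover of $\omega_1\times\omega$. By construction,
$$(\alpha,n)\in U_\gamma\text{ and }\gamma<\alpha\quad\Longrightarrow\quad n<\rho(\gamma,\alpha). \tag{4}$$
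Define $f_\gamma:U_\gamma\to\{0,1\}$ by setting $f_\gamma(\alpha,n)=1$ exactly when $\alpha\le\gamma$ and $\rho(\alpha,\gamma)\le n$.

*These functions are coherent.* Let $\beta<\gamma$, put $k=\rho(\beta,\gamma)$, and suppose $f_\beta$ and $f_\gamma$ differ at $(\alpha,n)\in U_\beta\cap U_\gamma$. Then $\alpha\le\gamma$, and there are two cases.

* If $\alpha\le\beta$, exactly one of $\rho(\alpha,\beta)$ and $\rho(\alpha,\gamma)$ is at most $n$. By (3), $n<k$.
* If $\beta<\alpha\le\gamma$, then $\rho(\alpha,\gamma)\le n$. By (4) and (3), $n<\rho(\beta,\alpha)\le\max\{k,\rho(\alpha,\gamma)\}$. Again $n<k$.

In both cases $\alpha\in F(\beta,k)\cup F(\gamma,k)\cup\{\beta,\gamma\}$. So there are only finitely many such points.

*They have no trivialization.* Suppose $g$ is one, and fix $\alpha$. By tallness, some $U_\gamma$ contains $(\alpha,n)$ for infinitely many $n$. By (4), $\gamma\ge\alpha$. Hence $f_\gamma(\alpha,n)=1$ for infinitely many $n$, and we can choose $n_\alpha$ with $g(\alpha,n_\alpha)=1$.

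Each $F(\alpha,n_\alpha)$ is a finite subset of $\alpha$. By the pressing-down lemma, these sets lie in one fixed countable ordinal for uncountably many $\alpha$. So there is a finite set $F$ with $F(\alpha,n_\alpha)=F$ for uncountably many $\alpha$. Choose $\beta$ with $x_F\in T_\beta$. For uncountably many $\alpha>\beta$ we then have
$$(\alpha,n_\alpha)\in U_\beta,\qquad f_\beta(\alpha,n_\alpha)=0,\qquad g(\alpha,n_\alpha)=1,$$
a contradiction. ∎

**Proposition 3.3.** *A family $(T_i)$ of subsets of $\Omega$ is a gluing cover if:*

(i) *countably many members cover $\Omega$;*

(ii) *every countable subset lies in a member;*

(iii) *among any $\aleph_1$ pairwise disjoint countable subsets, uncountably many lie in a single member.*

*Proof.* Tallness follows from (ii). Let $(f_i)$ be coherent, and let $T_{i_0},T_{i_1},\dots$ cover $\Omega$. Put $h(x)=f_{i_n}(x)$, where $n$ is least with $x\in T_{i_n}$. By coherence, each set
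$$D_i=\{x\in T_i:f_i(x)\ne h(x)\}$$
is countable.

We claim that there is a countable set $C$ with $D_i\setminus C$ finite for every $i$. Otherwise we can recursively choose pairwise disjoint infinite sets $C_\alpha\subseteq D_{j_\alpha}$, for $\alpha<\omega_1$. By (iii), some $T_k$ contains uncountably many $C_\alpha$. By coherence each of these meets $D_k$. This contradicts the countability of $D_k$.

Choose $T_l\supseteq C$. The function equal to $f_l$ on $C$ and to $h$ elsewhere is a trivialization. ∎

**Examples 3.4.**

(a) On $\omega\times\omega_2$, take the sets $\{n\}\times\omega_2$ for $n<\omega$ and $\omega\times\alpha$ for $\alpha<\omega_2$. Conditions (i)–(iii) hold because $\omega_2$ is regular. This is a gluing cover with $\aleph_2$ members and no finite subcover.

(b) Let $\Omega\subseteq\mathbb R$ have cardinality $\aleph_1$, and let $\mathcal U$ be an ultrafilter on $\Omega$ containing all co-countable sets. Take all subsets not in $\mathcal U$. There is no finite subcover, and (ii) is clear.

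At most one real number has the traces of all its neighbourhoods in $\mathcal U$. So singletons and traces of rational intervals supply a countable subcover, giving (i). For (iii), split the given disjoint sets into two uncountable collections; one of the two unions is not in $\mathcal U$. This is therefore a gluing cover.

(c) On a countably infinite set, take the singletons together with an uncountable maximal almost disjoint family of infinite subsets. This family is tall by maximality. Let $f_T$ be the constant function on $T$ with value $T$. These functions are coherent. A trivialization would take uncountably many values on a countable set, so this is not a gluing cover.

## 4. Necessary conditions over any ring

Fix a family $(A_i)$ of $R$-algebras. Tensor products are over $R$, and $A_{ij}=A_i\otimes A_j$. Write $\pi^*$ for the functor from $R$-modules to descent data.

A descent datum $N$ has a Čech complex, formed using all tuples of indices, repetitions included. Denote its cohomology by $\check H^n(N)$, and put $\check H^n(M)=\check H^n(\pi^*M)$ for an $R$-module $M$. The functor $\check H^0$ is right adjoint to $\pi^*$.

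The family is a canonical cover exactly when $C\cong\check H^0(C)$ for all $R$-algebras $C$ [AF, §2.1]. Taking square-zero extensions $C=R\oplus M$ shows that this is equivalent to $M\cong\check H^0(M)$ for all modules $M$.

**Lemma 4.1.** *If the family is effective, then $\check H^0(M)=M$ and $\check H^1(M)=0$ for all $M$.*

*Proof.* The first assertion is full faithfulness of $\pi^*$.

A cocycle $(c_{ij})$ defines a descent datum $N$ on the modules $(M\oplus R)\otimes A_i$, with transition maps $(m,a)\mapsto(m+ac_{ij},a)$. The projection $N\to\pi^*R$ is an epimorphism. It has a section because $\pi^*$ is an equivalence and $R$ is projective. The section sends $1$ to a family $(t_i,1)$ with $c_{ij}=t_j-t_i$. ∎

Let $E_{\mathfrak p}$ be the injective hull of $\kappa(\mathfrak p)$ over $R_{\mathfrak p}$, and let $e_{\mathfrak p}\in E_{\mathfrak p}$ be the image of $1$. The following test is standard; compare [HH, Lemma 2.1].

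**Lemma 4.2.** *We have $\mathfrak p\in P(A)$ if and only if $e_{\mathfrak p}\otimes1\ne0$ in $E_{\mathfrak p}\otimes A$.*

*Proof.* Necessity is clear. Conversely, let $m\neq0$ be an element of an $R_{\mathfrak p}$-module $M$. The surjection $R_{\mathfrak p}m\to\kappa(\mathfrak p)$ extends to a map $M\to E_{\mathfrak p}$ sending $m$ to $e_{\mathfrak p}$. Hence $m\otimes1\ne0$. ∎

It follows that $P(A\times A')=P(A)\cup P(A')$. Purity can be checked at primes, so a finite family is pure exactly when its pure loci cover $\operatorname{Spec}R$.

**Proof of Theorem B(1).** Put $T_i=P(A_i)$.

*Tallness.* Assume the family is a canonical cover. Suppose $(\mathfrak p_n)$ is a sequence such that each $T_i$ contains $\mathfrak p_n$ for only finitely many $n$. Put $M=\bigoplus_nE_{\mathfrak p_n}$. By Lemma 4.2, $s_i=(e_{\mathfrak p_n}\otimes1)_n$ has finite support, so it lies in $M\otimes A_i$.

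The $s_i$ are compatible, so they come from some $m\in M$. Choose $n$ with $m_n=0$. Then $e_{\mathfrak p_n}$ dies in every $E_{\mathfrak p_n}\otimes A_i$. This contradicts $E_{\mathfrak p_n}=\check H^0(E_{\mathfrak p_n})$.

*Trivializations.* Assume the family is effective, and let $f_i:T_i\to\Lambda$ be coherent. Put
$$M(\mathfrak p)=\bigoplus_{\lambda\in\Lambda}E_{\mathfrak p},\qquad M=\bigoplus_{\mathfrak p}M(\mathfrak p).$$
Let $e_{\mathfrak p,\lambda}$ be the copy of $e_{\mathfrak p}$ in the summand $\lambda$. Define $s_i(\mathfrak p)\in M(\mathfrak p)\otimes A_i$ by
$$s_i(\mathfrak p)=\begin{cases}e_{\mathfrak p,f_i(\mathfrak p)}\otimes1&\text{if }\mathfrak p\in T_i,\\0&\text{if }\mathfrak p\notin T_i.\end{cases}$$
Set $c_{ij}(\mathfrak p)=s_j(\mathfrak p)-s_i(\mathfrak p)\in M(\mathfrak p)\otimes A_{ij}$.

If $\mathfrak p\notin T_i\cap T_j$, all the $e_{\mathfrak p,\lambda}$ die over $A_{ij}$ by Lemma 4.2, so $c_{ij}(\mathfrak p)=0$. By coherence, $c_{ij}(\mathfrak p)=0$ for almost all $\mathfrak p\in T_i\cap T_j$ as well. Thus $c_{ij}\in M\otimes A_{ij}$, and $(c_{ij})$ is a cocycle.

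By Lemma 4.1, $c_{ij}=t_j-t_i$ with $t_i\in M\otimes A_i$. For each $\mathfrak p$ the elements $s_i(\mathfrak p)-t_i(\mathfrak p)$ are compatible, so they come from some $m(\mathfrak p)\in M(\mathfrak p)$.

Each $t_i$ has finite support, and $M(\mathfrak p)\to M(\mathfrak p)\otimes A_i$ is injective for $\mathfrak p\in T_i$. Hence $m(\mathfrak p)=e_{\mathfrak p,f_i(\mathfrak p)}$ for almost all $\mathfrak p\in T_i$. Put $g(\mathfrak p)=\lambda$ if $m(\mathfrak p)=e_{\mathfrak p,\lambda}$, and define $g$ arbitrarily elsewhere. Then $g$ is a trivialization. ∎

**Proof of Theorem B(3).** If the family is effective, part (1) and Proposition 3.2 show that finitely many pure loci cover $\operatorname{Spec}R$. The corresponding subfamily is pure. The converse is pure descent. ∎

## 5. Sufficiency over Noetherian rings

We prove Theorem B(2). Throughout this section $R$ is Noetherian and the family $T_i=P(A_i)$ is tall.

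### 5.1 Reduction to flat algebras

Let $B_i$ be the localization of $R[x]$ at the complement of $\bigcup_{\mathfrak p\in T_i}\mathfrak p[x]$. It is flat over $R$, and the image of its spectrum contains $T_i$.

If $\mathfrak q=(a_0,\dots,a_n)$ is a prime outside $T_i$, then $\mathfrak q$ is contained in no member of $T_i$. So $\sum a_kx^k$ is a unit of $B_i$ lying in $\mathfrak qB_i$. The image is therefore exactly $T_i$.

The map $B_i\to B_i\otimes A_i$ is pure. Indeed, at a prime of $B_i$ over $\mathfrak p\in T_i$, it is a base change of the pure map $R_{\mathfrak p}\to(A_i)_{\mathfrak p}$. By the local character of the topologies can and eff, it suffices to treat the family $(B_i)$.

From now on, descent data and Čech cohomology refer to $(B_i)$. By flatness, descent data form an abelian category with termwise kernels and cokernels. The functor $\pi^*$ and the Čech complex functor are exact.

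For each prime $\mathfrak p$, the localized family over $R_{\mathfrak p}$ contains a faithfully flat member, so it is effective. This has two consequences.

**(L1)** For every $R_{\mathfrak p}$-module $M$ we have $\check H^0(M)=M$ and $\check H^1(M)=0$.

**(L2)** For each descent datum $N=(N_i)$ there is an $R_{\mathfrak p}$-module $N_{(\mathfrak p)}$ with compatible isomorphisms $(N_i)_{\mathfrak p}\cong N_{(\mathfrak p)}\otimes B_i$. Every $w=(w_i)\in\check H^0(N)$ determines an element $w_{(\mathfrak p)}\in N_{(\mathfrak p)}$ with $w_i/1=w_{(\mathfrak p)}\otimes1$.

### 5.2 Cohomology of modules

**Lemma 5.1.** *For every $R$-module $M$ we have $\check H^0(M)=M$. If $(T_i)$ is a gluing cover, then also $\check H^1(M)=0$.*

*Proof.* First let $J$ be injective. By Matlis's structure theorem, $J=\bigoplus_{\mathfrak p}J(\mathfrak p)$, where $J(\mathfrak p)$ is a direct sum of copies of $E_{\mathfrak p}$. The module $J(\mathfrak p)$ is a union of $R_{\mathfrak p}$-modules of finite length. Hence $J(\mathfrak p)\otimes B_i=0$ for $\mathfrak p\notin T_i$. For $\mathfrak p\in T_i$, the map $J(\mathfrak p)\to J(\mathfrak p)\otimes B_i$ is injective.

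Let $(s_i)\in\check H^0(J)$. By (L1), there are unique $m(\mathfrak p)\in J(\mathfrak p)$ with $s_i(\mathfrak p)=m(\mathfrak p)\otimes1$ for all $i$. The set where $m(\mathfrak p)\neq0$ meets each $T_i$ in a finite set, so it is finite by (∗). Thus $\check H^0(J)=J$.

Now assume $(T_i)$ is a gluing cover, and let $(c_{ij})$ be a cocycle for $J$. By (L1), choose $s_i(\mathfrak p)\in J(\mathfrak p)\otimes B_i$ with
$$c_{ij}(\mathfrak p)=s_j(\mathfrak p)-s_i(\mathfrak p).$$
In particular, $c_{ii}(\mathfrak p)$ is the difference of the two pullbacks of $s_i(\mathfrak p)$ to $B_i\otimes B_i$, and it vanishes for almost all $\mathfrak p$. Faithfully flat descent along $R_{\mathfrak p}\to(B_i)_{\mathfrak p}$ gives, for almost all $\mathfrak p\in T_i$, an element $f_i(\mathfrak p)\in J(\mathfrak p)$ with $s_i(\mathfrak p)=f_i(\mathfrak p)\otimes1$. Put $f_i(\mathfrak p)=0$ at the remaining points of $T_i$.

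Each $c_{ij}$ has finite support, and $J(\mathfrak p)\to J(\mathfrak p)\otimes B_i\otimes B_j$ is injective for $\mathfrak p\in T_i\cap T_j$. So the $f_i$ are coherent. Choose a trivialization $g$ with $g(\mathfrak p)\in J(\mathfrak p)$, and put
$$t_i(\mathfrak p)=s_i(\mathfrak p)-g(\mathfrak p)\otimes1.$$
This vanishes outside $T_i$ and at almost all points of $T_i$. Thus $t_i\in J\otimes B_i$ and $c_{ij}=t_j-t_i$. Hence $\check H^1(J)=0$.

For general $M$, choose an exact sequence $0\to M\to J\to Q\to0$ with $J$ injective. The map $M\to\check H^0(M)$ is injective because $M\subseteq J=\check H^0(J)$. This applies to every module, in particular to $Q$.

An element of $\check H^0(M)\subseteq J$ dies in $\check H^0(Q)$, hence in $Q$, so it lies in $M$. This proves $\check H^0(M)=M$ for all $M$. It follows that $\check H^0(J)\to\check H^0(Q)$ is surjective. So $\check H^1(M)$ embeds in $\check H^1(J)$, which vanishes for a gluing cover. ∎

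This proves the assertion of Theorem B(2) about canonical covers.

### 5.3 Sections of descent data

**Lemma 5.2.** *Let $Q$ be a descent datum, let $w\in\check H^0(Q)$, and put $\mathfrak a_i=\operatorname{Ann}_R(w_i)$. Then $\bigcap_i\mathfrak a_i$ is the intersection of finitely many of the $\mathfrak a_i$.*

*Proof.* For a prime $\mathfrak q$, put $\mathfrak b_{\mathfrak q}=\operatorname{Ann}_{R_{\mathfrak q}}(w_{(\mathfrak q)})$. By (L2) and faithful flatness,
$$\mathfrak a_iR_{\mathfrak q}=\mathfrak b_{\mathfrak q}\qquad\text{for }\mathfrak q\in T_i. \tag{5}$$

If $\mathfrak q\in\operatorname{Ass}(R/\mathfrak a_i)$, some element $z$ of the $B_i$-module $Q_i$ has annihilator $\mathfrak q$ in $R$. Then $R/\mathfrak q$ embeds in $B_i/\operatorname{Ann}_{B_i}(z)$. So $\kappa(\mathfrak q)\otimes B_i\ne0$, that is, $\mathfrak q\in T_i$.

Let $Z=\bigcup_i\operatorname{Ass}(R/\mathfrak a_i)$. Associated primes are compatible with localization. So (5) and the previous paragraph give
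$$Z\cap T_i=\operatorname{Ass}(R/\mathfrak a_i).$$
These sets are finite, so $Z$ is finite by (∗).

Choose a finite set $F$ of indices with $Z\subseteq\bigcup_{k\in F}T_k$, and let $d\in\bigcap_{k\in F}\mathfrak a_k$. By (5), $d/1\in\mathfrak b_{\mathfrak q}$ for all $\mathfrak q\in Z$. Thus, for each $i$, the class of $d$ in $R/\mathfrak a_i$ vanishes at every associated prime of that module. Therefore $d\in\mathfrak a_i$. ∎

**Lemma 5.3.** *If $N$ is a nonzero descent datum, then $\check H^0(N)\neq0$.*

*Proof.* Choose an ideal $\mathfrak p$ that is maximal among the annihilators in $R$ of nonzero elements of all the $N_i$. As usual, $\mathfrak p$ is prime.

Let $N'\subseteq N$ be the subobject killed by $\mathfrak p$. It is the kernel of the map $N\to N^r$ given by generators of $\mathfrak p$, and it is nonzero. By maximality, each $N'_i$ is torsion-free over $R/\mathfrak p$. So localization embeds $N'$ in $\pi^*V$, where $V=N'_{(\mathfrak p)}\ne0$.

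Choose $0\ne v\in V$. Put $Q=\pi^*V/N'$, and let $w\in\check H^0(Q)$ be the image of $v$. Since $(Q_i)_{\mathfrak p}=0$, none of the ideals $\operatorname{Ann}_R(w_i)$ is contained in $\mathfrak p$. By Lemma 5.2, their intersection is not contained in $\mathfrak p$ either.

Choose $d\notin\mathfrak p$ with $dw=0$. Then $dv$ is a nonzero element of $V=\check H^0(\pi^*V)$ that lies in $\check H^0(N')\subseteq\check H^0(N)$. ∎

**End of the proof of Theorem B(2).** Suppose $(T_i)$ is a gluing cover. By Lemma 5.1, $\pi^*$ is fully faithful.

Let $N$ be a descent datum and put $M=\check H^0(N)$. The counit $\pi^*M\to N$ induces an isomorphism on $\check H^0$. Its kernel therefore has no nonzero sections, and vanishes by Lemma 5.3. For its cokernel $Q$ we get an exact sequence
$$M\xrightarrow{\ \cong\ }\check H^0(N)\to\check H^0(Q)\to\check H^1(M)=0.$$
By Lemma 5.3 again, $Q=0$. Hence $N\cong\pi^*M$. ∎

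**Remark.** Without the Noetherian hypothesis, tallness does not characterize canonical covers. Let $R$ be the ring of locally constant $\mathbb F_2$-valued functions on the compact space $[0,\omega_1]$. Take its quotients corresponding to the closed sets $[0,\alpha]\cup\{\omega_1\}$, for $\alpha<\omega_1$. These sets are the pure loci, and they form a tall family. The indicator function of $\{\omega_1\}$ is continuous on each of them but does not lie in $R$.

**Proof of Theorem A(3) and (4).** By parts (1) and (2) and the local character of eff, $f^*$ is an equivalence exactly when $f$ is a monomorphism and every sieve $X_j\subseteq\operatorname{Spec}R_j$ is effective. Part (3) now follows from Theorem B(1) and (2).

For (4), suppose $f^*$ is an equivalence. By local character, a system of charts for the effective sieve $X_j$ is an effective family of $R_j$-algebras. If it has at most $\aleph_1$ members, it has a finite pure subfamily by Theorem B(3). So $f$ is a pure-surjective monomorphism, hence a pure-equivalence. The converse follows from (1). ∎

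## 6. Separating the topologies

Todorčević's Open Coloring Axiom, OCA, says that an open graph on a separable metrizable space either has an uncountable clique or is a countable union of independent sets. Its conjunction with Martin's axiom $\mathrm{MA}_{\aleph_1}$ is consistent relative to ZFC; see [T2, §8] and [Fa, Chapter 2].

For countable target sets, the next lemma is an instance of Todorčević's uniformization theorem [Fa, §2.2]. We need arbitrary targets, so we include a proof. It uses a device of Moore [Mo].

**Lemma 6.1.** *Assume $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$. The family $\mathcal I$ of sets $T$ of prime numbers with $\mu(T):=\sum_{p\in T}1/p<\infty$ is a gluing cover of the set $\mathbb P$ of primes.*

*Proof.* The family is tall, in ZFC, because it contains the finite sets and an infinite subset of every infinite set.

*Any $\aleph_1$ members are almost contained in a single member.* Order the sets $S$ with $\mu(S)<1$ by reverse inclusion. Each has a finite subset $s$ with $\mu(S\setminus s)<(1-\mu(s))/2$. Two sets with the same $s$ are compatible, so this poset is ccc. For $T\in\mathcal I$, the sets almost containing $T$ are dense. The union of a filter meeting $\aleph_1$ such dense sets has $\mu\le1$ and is the required member.

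Now let $(f_T)$ be coherent. The functions take at most continuum many values in total, so we may assume the values lie in $[0,1]$. Extend $f_T$ by the value $2$ outside $T$, and put
$$V=\{f_T:T\in\mathcal I\}\times2^\omega\subseteq\mathbb R^{\mathbb P}\times2^\omega .$$
For $a\neq b$ in $2^\omega$, let $\delta(a,b)$ be the first position where they differ. Join $(f_T,a)$ to $(f_U,b)$ if $a\ne b$ and $f_T(p)\ne f_U(p)$ for some $p\in T\cap U$ with $p\ge\delta(a,b)$. This graph is open.

*There is no uncountable clique.* Given $\aleph_1$ vertices $(f_{T_\alpha},a_\alpha)$, choose $C\in\mathcal I$ almost containing every $T_\alpha$. There is an $n$ such that, for uncountably many $\alpha$, every $p\in T_\alpha$ with $p\ge n$ lies in $C$ and satisfies $f_{T_\alpha}(p)=f_C(p)$. Two of the corresponding $a_\alpha$ agree in their first $n$ positions. Those two vertices are not joined.

By OCA there is a colouring $c:V\to\omega$ with independent colour classes. For each $T$, Baire's theorem gives a colour $k$ and a finite binary string $\sigma$ such that $\{a:c(f_T,a)=k\}$ is dense among the extensions of $\sigma$. Choosing one such pair for each $T$ divides $\mathcal I$ into countably many classes.

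Suppose $T$ and $U$ lie in the class $(k,\sigma)$. Choose $a$ extending $\sigma0$ and $b$ extending $\sigma1$ with $c(f_T,a)=c(f_U,b)=k$. These vertices are not joined. So $f_T(p)=f_U(p)$ for all $p\in T\cap U$ with $p\ge|\sigma|$.

Some class is cofinal in $\mathcal I$ under almost inclusion. Otherwise, choose a counterexample for each class; a member almost containing all these counterexamples could lie in no class.

The functions in a cofinal class $(k,\sigma)$, restricted to $p\ge|\sigma|$, have a common extension $g$ to $\mathbb P$. By cofinality and coherence, $g$ trivializes the whole family. ∎

**Proof of Theorem D.** For (1), the pure loci of a canonical cover cover $\operatorname{Spec}R$ by Theorem B(1). Finitely many of them contain all the maximal ideals. These cover $\operatorname{Spec}R$ because they are stable under generization.

For the other parts we transfer set-theoretic examples to $R$. Let $r:\operatorname{Max}R\to\Omega$ be a surjection, and let $(Z_j)$ be a family of subsets of $\Omega$. Let $T_j$ be the set of primes contained in some member of $r^{-1}Z_j$. It is stable under generization, so the construction of §5.1 gives a flat algebra $B_j$ with $P(B_j)=T_j$.

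Choose a section $s$ of $r$, and a map $m:\operatorname{Spec}R\to\operatorname{Max}R$ with $\mathfrak p\subseteq m(\mathfrak p)$. Then
$$(rm)^{-1}Z_j\subseteq T_j,\qquad s^{-1}T_j=Z_j .$$
Lemma 3.1 and Theorem B give the first two of the following statements, and the third is immediate.

* $(B_j)$ is a canonical cover if and only if $(Z_j)$ is tall.
* $(B_j)$ is effective if and only if $(Z_j)$ is a gluing cover.
* $(B_j)$ has a finite jointly surjective subfamily if and only if $(Z_j)$ has a finite subcover.

Part (2) now follows from Example 3.4(c). Part (3) follows from Examples 3.4(b) and 3.4(a).

For (4), first assume the continuum hypothesis. By Theorem B(1) and Lemma 3.1, the pure loci of an effective family restrict to a gluing cover of the countable set $\operatorname{Max}R$. This cover has at most $2^{\aleph_0}=\aleph_1$ distinct members. By Proposition 3.2, finitely many of them cover $\operatorname{Max}R$, so there is a finite pure subfamily.

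Under $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$, transfer the gluing cover of Lemma 6.1. It has no finite subcover because $\sum_p1/p$ diverges. ∎

Finally, the pure loci of the family (1) are the sets $T\cup\{(0)\}$ for $T\in\mathcal I$. They form a tall family with no finite subcover. By the arguments just given, (1) is a canonical cover that is not effective under the continuum hypothesis and is effective under $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$.

## References

[AF] Y. André and L. Fiorot, *On the canonical, fpqc, and finite topologies on affine schemes. The state of the art*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 81–114; arXiv:1912.04957.

[Br] M. Brandenburg, *Tensor categorical foundations of algebraic geometry*, arXiv:1410.1716.

[EK] L. El Kaoutit and N. Kowalzig, *Morita theory for Hopf algebroids, principal bibundles, and weak equivalences*, arXiv:1407.7461.

[Fa] I. Farah, *Analytic quotients*, Mem. Amer. Math. Soc. 148 (2000).

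[Gi] J. Giraud, *Cohomologie non abélienne*, Springer, 1971.

[HH] M. Hochster and C. Huneke, *Applications of the existence of big Cohen–Macaulay algebras*, Adv. Math. 113 (1995).

[Hol] S. Hollander, *Descent for quasi-coherent sheaves on stacks*, Algebr. Geom. Topol. 7 (2007), 411–437.

[Hov] M. Hovey, *Morita theory for Hopf algebroids and presheaves of groupoids*, Amer. J. Math. 124 (2002); arXiv:math/0105137.

[HS] M. Hovey and N. Strickland, *Comodules and Landweber exact homology theories*, Adv. Math. 192 (2005); arXiv:math/0301232.

[JT] A. Joyal and M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 51 (1984).

[Ke] S. Kern, *The crisp topology, a refinement of the fpqc topology*, arXiv:2603.25272.

[Me] B. Mesablishvili, *Pure morphisms of commutative rings are effective descent morphisms for modules: a new proof*, Theory Appl. Categ. 7 (2000), 38–42.

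[Mo] J. T. Moore, *Some remarks on the Open Coloring Axiom*, Ann. Pure Appl. Logic 172 (2021).

[Ol] J.-P. Olivier, *Descente par morphismes purs*, C. R. Acad. Sci. Paris Sér. A-B 271 (1970), A821–A823.

[St] The Stacks Project, chapter *Examples*, section *The spectrum of the integers is not quasi-compact*.

[Ste] G. Stefanich, *Tannaka duality and 1-affineness*, arXiv:2311.04515.

[T1] S. Todorčević, *Walks on ordinals and their characteristics*, Progress in Mathematics 263, Birkhäuser, 2007.

[T2] S. Todorčević, *Partition problems in topology*, Contemporary Mathematics 84, Amer. Math. Soc., 1989.
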